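\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{exa*}{Example}

\newcommand{\bn}{\boldsymbol n}
\newcommand{\bz}{\boldsymbol 0}
\numberwithin{equation}{section}

\begin{document}
\title{Small fractional parts of additive forms: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$. We show that every real additive form $F=\beta_1n_1^k+\cdots+\beta_sn_s^k$ in $s\gg k\log k$ variables satisfies $\|F(\bn)\|\ll_k|\bn|^{-k}$ for infinitely many vectors $\bn$ of non-negative integers. This bound is best possible for every $s$, and it requires at least $k$ variables. The exponents of Cook (1972), Baker (2016) and Yeon (2022) are less than $2$, however many variables are used. We also treat the inhomogeneous problem for coefficients of Diophantine type $w$. There the number of variables needed for the exponent $k$ has exact order $k\log w$.
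\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fix $k\ge3$. Call an even natural number $u$ \emph{admissible} if, for every large $N$, there is a set of integers $\mathcal A\subset[1,N]$ with
\begin{equation}\label{eq1.1}
|\mathcal A|\gg_k N,\qquad
\int_0^1\Bigl|\sum_{n\in\mathcal A}e(\alpha n^k)\Bigr|^u\,d\alpha\ll_k N^{u-k}.
\end{equation}
From now on $u$ denotes the least admissible number. The recent work of Chow and Dietmann \cite{cd} on Waring's problem gives $u\ll k$ (see Lemma \ref{lem2}). Davidson \cite[\S6]{dav} has shown that $u+1<6.873k$ for $k\ge21$.

Let
\[F(\bn)=\beta_1n_1^k+\cdots+\beta_sn_s^k\]
have real coefficients. Write $|\bn|=\max|n_i|$, and let $\|\cdot\|$ be the distance to the nearest integer. We use \eqref{eq1.1}, together with a property of pairs of continued fractions, to solve
\begin{gather*}
\|F(\bn)\|\le CN^{-k},\tag{i}\\[1mm]
0<\|F(\bn)-\gamma\|\le CN^{-k}\tag{ii}
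\end{gather*}
in integers satisfying
\begin{equation}\label{eq1.2}
0\le n_1,\dots,n_s\le N,\qquad \bn\ne\bz .
\end{equation}
Here $\gamma$ is real, and $C$ depends only on $k$.

For $w\ge2$, we say that $\beta$ is \emph{of type $w$} if $\|q\beta\|\ge q^{-w}$ for all large natural numbers $q$. Almost all real numbers, and all real algebraic irrationals, are of type $2$. Put
\[s(k,w)=(4u+2)\lceil\log_2w\rceil .\]
Thus $s(k,w)\ll k\log w$ with an absolute constant, and
\[s(k,w)\le28k\lceil\log_2w\rceil\qquad(k\ge21).\]

\begin{thm}\label{thm1}
Let $s\ge s(k,2k)$, and let $\beta_1,\dots,\beta_s$ be any real numbers. For every $Y\ge C$ there is an integer $N\in[Y,Y^{2k}]$ for which {\rm(i)} has a solution satisfying \eqref{eq1.2}. In particular,
\begin{equation}\label{eq1.3}
\|\beta_1n_1^k+\cdots+\beta_sn_s^k\|\le C|\bn|^{-k}
\end{equation}
for infinitely many vectors $\bn$ of non-negative integers.
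\end{thm}

\begin{thm}\label{thm2}
Let $w\ge2$, and suppose that at least $s(k,w)$ of the coefficients $\beta_i$ are of type $w$. Then there are infinitely many $N$ such that, for every real $\gamma$, {\rm(ii)} has a solution satisfying \eqref{eq1.2}.
\end{thm}

\begin{thm}\label{thm3}
\begin{enumerate}
\item[(a)] If $\beta_1=\cdots=\beta_s=\sqrt2$, then $\|F(\bn)\|\ge(4s)^{-1}|\bn|^{-k}$ for every nonzero vector $\bn$ of non-negative integers.

\item[(b)] Let $s<k$. For almost all $(\beta_1,\dots,\beta_s)$, the inequality \eqref{eq1.3} has only finitely many solutions, whatever the value of $C$.

\item[(c)] Let $w\ge8$ and $s\le\lfloor k/2\rfloor\lfloor\log_8w\rfloor$. There are $\beta_1,\dots,\beta_s$, all of type $w$, with the following property. For almost all $\gamma$ and every $\sigma>3k/4$, the inequality $\|F(\bn)-\gamma\|\le|\bn|^{-\sigma}$ has only finitely many solutions $\bn\in\mathbb Z^s$.
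\end{enumerate}
\end{thm}

So \eqref{eq1.3} is sharp apart from the constant, and the number of variables in Theorem \ref{thm1} is sharp apart from a factor $O(\log k)$. In Theorem \ref{thm2} the logarithm cannot be removed. The least number of coefficients of type $w$ that guarantees its conclusion is $\asymp k\log w$, uniformly for $k\ge3$ and $w\ge2$. (When $w<8$, the lower bound $k$ comes from counting the values of $F$.)

The earlier work on the two problems is as follows.
\medskip

(i) Bounds $N^{-\sigma+\varepsilon}$ were obtained by Cook \cite{cook}, with $\sigma=s/2^{k-1}$ for $s\le2^{k-1}$, and by Baker \cite{b16}, with $\sigma=s/k(k-1)$ for $k\ge6$ and $s\le k(k-1)$. For larger $s$, Baker's exponent is less than $2$ and tends to $2$ as $s\to\infty$. Yeon \cite{yeon} replaced pointwise estimates by mean values, and reached $\sigma=1$ with $k(k+1)/2$ variables. For $s=1$, Heath-Brown \cite{hb} and Wooley \cite{wool} gave exponents of order $1/k$ for infinitely many $N$, and this order is now known for all $N$ \cite{dav}. In the related problem of non-negative zeros of additive forms with integer coefficients, Schmidt \cite{sch} found the optimal exponent up to $\varepsilon$, with a number of variables depending on $k$ and $\varepsilon$.

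The bounds of \cite{b16,cook,yeon} hold for every $N$. In this respect they are stronger than Theorem \ref{thm1}, which gives one $N$ in each interval $[Y,Y^{2k}]$. We have not been able to obtain (i) for all $N$ with $O(k\log k)$ variables. The example at the end of the paper shows what this would involve. Nor do we improve the case $s=1$.
\medskip

(ii) If the coefficients are badly approximable, (ii) follows from \eqref{eq1.1} and the large sieve in a routine way. For a single irrational coefficient one takes $N^k$ close to the denominator of a convergent, a device that goes back to Davenport and Heilbronn \cite{dh}. The difficulty, in both problems, is that different coefficients need not have convergents of comparable size. We get round it by using the coefficients in pairs. A pair is useful at any scale where its members have no \emph{common} good denominator, and Lemma \ref{lem5} supplies such scales.

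\section{Bounds for pairs of Weyl sums}\label{sec2}

In this section implied constants depend at most on $k$, and $N$ is large in terms of $k$. We use the normalized sums
\[f(\alpha)=\frac1{|\mathcal A|}\sum_{n\in\mathcal A}e(\alpha n^k),\qquad
g(\alpha)=\frac1N\sum_{n=1}^Ne(\alpha n^k).\]
A pair of real numbers $(\beta,\beta')$ is \emph{separated at $X$} if there is no integer $m$ with
\[1\le m<X,\qquad \|m\beta\|<\frac1{2X},\qquad\|m\beta'\|<\frac1{2X}.\]
Pairs of coefficients of $F$ are \emph{disjoint} if no index is used twice.

\begin{thm}\label{thm4}
There is a number $C_0=C_0(k)\ge2$ with the following property. Let $X\ge C_0$, and suppose that $u+1$ disjoint pairs of coefficients of $F$ are separated at $X$. Then there is an integer $N$ with $X^{1/k}\le N\le C_0X^{1/k}$ such that, for every real $\gamma$,
\[\|F(\bn)-\gamma\|\le C_0N^{-k}\]
has a solution satisfying \eqref{eq1.2}.
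\end{thm}

We first collect the estimates needed for a single sum. Let $\mathfrak M$ be the set of $\alpha$ for which there are coprime integers $q,a$ with $1\le q\le N$ and $|q\alpha-a|\le N^{1-k}$.

\begin{lem}\label{lem1}
For $\alpha\notin\mathfrak M$ we have $g(\alpha)\ll N^{-1/k^2}$. For $\alpha\in\mathfrak M$, with $q,a$ as above,
\[g(\alpha)\ll(q+N^k|q\alpha-a|)^{-1/k}.\]
\end{lem}

\begin{proof}
The first bound follows from the monomial case of \cite[Theorem 4]{b16}, which rests on \cite{bdg}. That theorem says that if $N|g(\alpha)|\ge A>N^{1-1/k(k-1)+\varepsilon}$, then there are integers $q,a$ with
\[1\le q\le N^\varepsilon(N/A)^k,\qquad |q\alpha-a|\le N^{\varepsilon-k}(N/A)^k.\]
With $A=N^{1-1/k^2}$ and $\varepsilon$ small, this puts $\alpha$ in $\mathfrak M$.

The second bound is classical. Write $H=q+N^k|q\alpha-a|$. By \cite[Lemma 2.8 and Theorems 4.1, 4.2]{v},
\[Ng(\alpha)\ll NH^{-1/k}+H^{2/3}.\]
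The first term dominates, because $H\le2N$ and $k\ge3$.
\end{proof}

The next lemma makes the order of magnitude of $s(k,w)$ independent of the numerical work in \cite{dav}. Its proof uses the comparison of even moments found in \cite[\S6]{dav}.

\begin{lem}\label{lem2}
Admissible numbers exist, and $u/k$ is bounded by an absolute constant.
\end{lem}

\begin{proof}
By \cite[Theorem 1.2]{cd}, there are an integer $r$, with $r/k$ absolutely bounded, and sets $\mathcal A\subset[1,N]$ with $|\mathcal A|\gg N$, such that
\[\int_0^1|f|^r\,d\alpha\ll N^{-k+4/k^2}.\]
Since $|f|\le1$, we may take $r$ even. Counting solutions of the underlying equation and applying Lemma \ref{lem1}, we get
\[\int_0^1|f|^{r+2k+2}d\alpha\ll\int_0^1|f|^r|g|^{2k+2}d\alpha
\ll\int_{\mathfrak M\cap[0,1]}|g|^{2k+2}d\alpha+N^{-k+(2-2k)/k^2}.\]
The last integral is
\[\ll\sum_{q\ge1}q^{-1-2/k}\int_{-\infty}^\infty(1+N^k|\theta|)^{-2}\,d\theta\ll N^{-k}.\]
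Hence $r+2k+2$ is admissible.
\end{proof}

From here on, $\mathcal A$ is a set satisfying \eqref{eq1.1}.

\begin{lem}\label{lem3}
There is a number $C_1=C_1(k)\ge1$ such that, if $(\beta,\beta')$ is separated at $X$ and $1<X\le N^k$, then
\[\sum_{1\le m<X}|f(m\beta)f(m\beta')|^u\le C_1.\]
\end{lem}

\begin{proof}
Divide $\mathbb R/\mathbb Z$ into $\lceil2X\rceil$ half-open intervals $I$ of equal length. Each square $I\times I'$ contains the point $(m\beta,m\beta')$ for at most one $m$ in $[1,X)$. Indeed, the difference of two such $m$ would contradict separation. Therefore
\begin{equation}\label{eq2.1}
\sum_{1\le m<X}|f(m\beta)f(m\beta')|^u\le\Bigl(\sum_I\sup_I|f|^u\Bigr)^2.
\end{equation}

We bound the right side by Gallagher's method \cite{gal}. The trigonometric polynomial $P=f^{u/2}$ has its frequencies in $[0,uN^k/2]$, so
\[\int_0^1|P'|^2d\alpha\le(\pi uN^k)^2\int_0^1|P|^2d\alpha.\]
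Also
\[\sup_I|P|^2\le\lceil2X\rceil\int_I|P|^2d\alpha+2\int_I|PP'|\,d\alpha.\]
Sum over $I$, and use Cauchy's inequality and \eqref{eq1.1}. This gives
\[\sum_I\sup_I|f|^u\le(\lceil2X\rceil+2\pi uN^k)\int_0^1|f|^u\,d\alpha\ll1.\]
The lemma now follows from \eqref{eq2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Lemma \ref{lem3} loses only a constant factor, so one more pair of sums will provide all the saving we need. A sharp mean value is combined with a weak pointwise bound in the same way in Freeman's work on Diophantine inequalities \cite{fr}.

Put $\eta=1/(7C_1)$. By Lemma \ref{lem1} there is a number $D=D(k)\ge1$ such that, for large $N$,
\begin{equation}\label{eq2.2}
|g(\alpha)|\ge\eta\quad\Longrightarrow\quad\|q\alpha\|\le DN^{-k}\ \text{ for some integer } q,\ 1\le q\le D.
\end{equation}
Take
\[N=\bigl\lceil(3D^2X)^{1/k}\bigr\rceil,\qquad L=\Bigl\lfloor\frac X{2D^2}\Bigr\rfloor.\]
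If $C_0$ is large enough, then $N$ and $L$ are large, $N$ lies in the required range, and $1/L\le C_0N^{-k}$.

Denote the separated pairs by $(\lambda_j,\lambda_j')$, $0\le j\le u$. We claim that
\begin{equation}\label{eq2.3}
|g(m\lambda_0)g(m\lambda_0')|\le\eta\qquad(1\le m\le L).
\end{equation}
If not, both factors exceed $\eta$ in modulus. Let $q,q'$ be given by \eqref{eq2.2} for $m\lambda_0$ and $m\lambda_0'$. Then $m^*=qq'm$ satisfies
\[1\le m^*\le\frac X2,\qquad
\max(\|m^*\lambda_0\|,\|m^*\lambda_0'\|)\le D^2N^{-k}\le\frac1{3X}.\]
This contradicts separation, and so \eqref{eq2.3} holds.

Let $\mathcal B$ be the following set of vectors $\bn$. The two variables attached to $\lambda_0,\lambda_0'$ run over $[1,N]$. The $2u$ variables attached to the other pairs run over $\mathcal A$. All remaining variables are $0$. Every $\bn\in\mathcal B$ satisfies \eqref{eq1.2}. By \eqref{eq2.3}, H\"older's inequality and Lemma \ref{lem3},
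\begin{align*}
\sum_{m=1}^L\Bigl|\frac1{|\mathcal B|}\sum_{\bn\in\mathcal B}e\bigl(m(F(\bn)-\gamma)\bigr)\Bigr|
&\le\eta\sum_{m=1}^L\prod_{j=1}^u|f(m\lambda_j)f(m\lambda_j')|\\
&\le\eta\prod_{j=1}^u\Bigl(\sum_{m=1}^L|f(m\lambda_j)f(m\lambda_j')|^u\Bigr)^{1/u}\le\frac17.
\end{align*}
On the other hand, by \cite[Theorem 2.2]{b86}, any real numbers $x_1,\dots,x_R$ with $\|x_i\|\ge1/L$ for all $i$ satisfy
\[\sum_{m=1}^L\Bigl|\sum_{i=1}^Re(mx_i)\Bigr|\ge\frac R6.\]
Hence $\|F(\bn)-\gamma\|<1/L$ for some $\bn\in\mathcal B$.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3}}\label{sec3}

We must find a scale at which many pairs are separated. Let $\beta$ be irrational, with convergents $p_j/q_j$. We call the $q_j$ the \emph{denominators of $\beta$}. Two standard facts are needed \cite[Theorems 9, 13, 19]{kh}. First,
\begin{equation}\label{eq3.1}
\frac1{2q_{j+1}}<|q_j\beta-p_j|<\frac1{q_{j+1}}.
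\end{equation}
Second, $a/m$ is equal to a convergent whenever $|m\beta-a|<1/(2m)$.

Suppose that $1\le m<X$ and $|m\beta-a|<1/(2X)$. Then $(m,a)=t(q_j,p_j)$ for some $j$ and some natural number $t$, and \eqref{eq3.1} gives $t/(2q_{j+1})<1/(2X)$. Thus
\begin{equation}\label{eq3.2}
(m,a)=t(q_j,p_j),\qquad q_j<X<q_{j+1},\qquad 1\le t<q_{j+1}/X.
\end{equation}

\begin{lem}\label{lem4}
Let $\beta,\beta'$ be irrational, and let $X_0>1$. Let $T$ and $T'$ be the least denominators of $\beta$ and of $\beta'$ that exceed $X_0$. If
\[T\le X_1\le T'\le X_0^2,\]
then $(\beta,\beta')$ is separated at $X_0$ or at $X_1$.
\end{lem}

\begin{proof}
Suppose not. Then for $i=0,1$ there are integers $m_i,a_i$ with
\[1\le m_i<X_i,\qquad|m_i\beta-a_i|<\frac1{2X_i},\qquad\|m_i\beta'\|<\frac1{2X_i}.\]
Apply \eqref{eq3.2} to $\beta'$ at both scales. Since $X_0<X_1\le T'$, the same convergent occurs both times, namely the one whose successor has denominator $T'$. Let $q'$ be its denominator. Then
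\[m_i=t_iq',\qquad1\le t_i<T'/X_i\qquad(i=0,1).\]

Now apply \eqref{eq3.2} to $\beta$. The fraction $a_0/m_0$ is the convergent whose successor has denominator $T$. The fraction $a_1/m_1$ is a convergent whose successor has denominator greater than $X_1$, and hence greater than $T$. The two fractions are therefore different, which means that $t_1a_0\ne t_0a_1$. Since $t_1m_0=t_0m_1$, we obtain
\begin{align*}
1\le|t_1a_0-t_0a_1|&=|t_1(a_0-m_0\beta)-t_0(a_1-m_1\beta)|\\
&<\frac{t_1}{2X_0}+\frac{t_0}{2X_1}<\frac{T'}{X_0X_1}<1,
\end{align*}
which is absurd.
\end{proof}

\begin{lem}\label{lem5}
Let $w\ge2$ and $Z>1$. Suppose that at least $s(k,w)$ of the coefficients of $F$ are irrational numbers with a denominator in $(Z,Z^w]$. Then there is an $X\in[Z,Z^w]$ at which $u+1$ disjoint pairs of coefficients are separated.
\end{lem}

\begin{proof}
For each of these coefficients $\beta_i$, let $T_i$ be its least denominator exceeding $Z$, so that $T_i\le Z^w$. The interval $(Z,Z^w]$ is covered by the $\lceil\log_2w\rceil$ intervals
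\[(X_0,X_0^2],\qquad X_0=Z^{2^a},\quad0\le a<\lceil\log_2w\rceil.\]
One of them contains $T_i$ for at least $4u+2$ indices $i$. After renumbering,
\[X_0<T_1\le\cdots\le T_{4u+2}\le X_0^2.\]
For these indices, $T_i$ is also the least denominator of $\beta_i$ exceeding $X_0$.

Put $X_1=T_{2u+1}$. By Lemma \ref{lem4}, each of the $2u+1$ disjoint pairs
\[(\beta_i,\beta_{i+2u+1})\qquad(1\le i\le2u+1)\]
is separated at $X_0$ or at $X_1$. At one of these two scales, at least $u+1$ of the pairs are separated. Both scales lie in $[Z,Z^w]$.
\end{proof}

We take $C=3C_0$ in what follows.

\begin{proof}[Proof of Theorem \ref{thm1}]
For a given $Y$ there are finitely many choices of $N$ and $\bn$. So the coefficient vectors for which the first assertion holds form a closed set, and we may assume that every $\beta_i$ is irrational. Put $Z=Y^k$ and $w=2k-1$.

Suppose first that some $\beta_i$ has no denominator in $(Z,Z^w]$. Let $q$ be its largest denominator not exceeding $Z$. By \eqref{eq3.1},
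\[\|\beta_iq^k\|\le q^{k-1}\|q\beta_i\|\le Z^{k-1-w}=Z^{-k}.\]
We take $N=\lfloor Z\rfloor$, $n_i=q$, and the other variables equal to $0$.

Suppose now that every $\beta_i$ has a denominator in $(Z,Z^w]$. Since $s\ge s(k,w)$, Lemma \ref{lem5} gives an $X\in[Y^k,Y^{k(2k-1)}]$ to which Theorem \ref{thm4} applies. With $\gamma=0$ we obtain a solution of (i), and
\[Y\le X^{1/k}\le N\le C_0Y^{2k-1}\le Y^{2k}.\]
This proves the first assertion.

Each vector found in this way satisfies \eqref{eq1.3}. Let $Y\to\infty$. If only finitely many distinct vectors occur, then one of them has $F(\bn)\in\mathbb Z$. In that case all of its positive integer multiples satisfy \eqref{eq1.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
A number $\beta$ of type $w$ is irrational, and \eqref{eq3.1} gives $q_{j+1}<q_j^w$ for large $j$. So $\beta$ has a denominator in $(Z,Z^w]$ for every large $Z$. By Lemma \ref{lem5}, the conclusion of Theorem \ref{thm4} holds for arbitrarily large $N$. Apply it with $\gamma+2C_0N^{-k}$ in place of $\gamma$. For large $N$, the resulting vector satisfies
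\[C_0N^{-k}\le\|F(\bn)-\gamma\|\le3C_0N^{-k}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(a), (b)}]
For (a), use the inequality $\|m\sqrt2\|\ge1/(4m)$ with $m=n_1^k+\cdots+n_s^k\le s|\bn|^k$.

For (b), fix $\bn\ne\bz$. The coefficient vectors in $[0,1]^s$ satisfying \eqref{eq1.3} have measure at most $2C|\bn|^{-k}$. The sum of these measures converges when $s<k$. Apply the Borel--Cantelli lemma for each natural number $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}{\rm(c)}]
Put $G=\lfloor\log_8w\rfloor$, $W=8^G$, and $R_h=2^{8^h}$ for $h\ge1$. Define
\[\xi_b=\sum_{\substack{h\ge1\\h\equiv b\ (\mathrm{mod}\ G)}}\frac1{R_h}\qquad(1\le b\le G).\]
Choose $\beta_1,\dots,\beta_s$ from among the $\xi_b$, using each at most $\lfloor k/2\rfloor$ times.

We first check that $\xi=\xi_b$ is of type $w$. Write $\xi=\sum_{j\ge1}1/Q_j$, where $Q_{j+1}=Q_j^W$. The $j$th partial sum is $P_j/Q_j$ with $P_j$ odd, and
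\[\frac1{Q_{j+1}}<\xi-\frac{P_j}{Q_j}<\frac2{Q_{j+1}}.\]
Given a large $q$, let $j$ be least such that $Q_j^{W-1}\ge4q$. Then $Q_j=Q_{j-1}^W<(4q)^{8/7}$. Let $a$ be any integer. If $a/q\ne P_j/Q_j$, then
\[|q\xi-a|\ge\frac1{Q_j}-\frac{2q}{Q_{j+1}}\ge\frac1{2Q_j}\ge q^{-2}.\]
If $a/q=P_j/Q_j$, then $Q_j$ divides $q$, and $|q\xi-a|>qQ_j^{-W}\ge q^{1-W}$. Since $8\le W\le w$, it follows that $\|q\xi\|\ge q^{-w}$.

Next we show that the values of $F$ are sparse at every scale. Let $N$ be large, and choose $h$ with $R_h\le N^{2k}<R_{h+1}$. If $b\not\equiv h\pmod G$, then $\xi_b$ is within $2N^{-2k}$ of a multiple of $1/R_{h-1}$, and
\[R_{h-1}=R_h^{1/8}\le N^{k/4}.\]
For $|\bn|\le N$, the terms of $F(\bn)$ with these coefficients therefore add up to a number within $2sN^{-k}$ of a multiple of $1/R_{h-1}$. The remaining terms involve at most $k/2$ variables, so their sum takes $O(N^{k/2})$ values. Consequently all the values $F(\bn)$ with $|\bn|\le N$ lie, modulo $1$, within $2sN^{-k}$ of a set of $O(N^{3k/4})$ points.

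Let $3k/4<\sigma\le k$. Consider the set of $\gamma\in[0,1]$ such that $\|F(\bn)-\gamma\|\le|\bn|^{-\sigma}$ for some $\bn$ with $N/2<|\bn|\le N$. By the last paragraph its measure is $O_{k,s}(N^{3k/4-\sigma})$. These bounds have a finite sum as $N$ runs over the powers of $2$. The result follows from the Borel--Cantelli lemma, applied to a sequence of values of $\sigma$ decreasing to $3k/4$.
\end{proof}

\begin{exa*}
Suppose that (i) held for all large $N$, uniformly in the coefficients, whenever $s\ge s(k,2k)$. Take $E=\lfloor\sqrt k\rfloor$, $\nu=\lceil s(k,2k)/E\rceil$, a large prime $p$, and
\[F=\sum_{j=1}^Ep^{-j}(n_{j,1}^k+\cdots+n_{j,\nu}^k),\qquad N=\bigl\lceil(2Cp^E)^{1/k}\bigr\rceil<p.\]
A solution of (i) would make $F$ an integer. Its last nonzero block of variables would then be a nontrivial solution of
\[x_1^k+\cdots+x_\nu^k\equiv0\pmod p,\qquad 0\le x_i\ll_kp^{1/\sqrt k},\]
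with only $\nu\ll\sqrt k\log k$ variables. We do not know how to prove this for large even $k$. The freedom to choose $N$ in Lemma \ref{lem5} is what allows us to avoid such congruences.
\end{exa*}

\end{document}
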